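\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, a4wide, xcolor, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ib}{I_\bullet}
\newcommand{\Jw}{J_\circ}
\newcommand{\Lat}{\mathrm{L}}
\newcommand{\Pairs}{\mathrm{P}}
\newcommand{\Moon}{\mathrm{M}}
\newcommand{\Core}{\mathrm{D}}
\newcommand{\tree}{\mathsf{t}}
\newcommand{\forest}{\mathsf{f}}
\newcommand{\ji}{\mathsf{j}}
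\newcommand{\mi}{\mathsf{m}}
\newcommand{\SW}{\mathrm{sw}}
\newcommand{\NE}{\mathrm{ne}}
\newcommand{\bs}{\blacksquare}

\title{Cambrian intervals and their moon polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Pilaud attached a lattice of non-crossing trees to a signature~$\eps \in \{\pm\}^n$ and two vertex sets~$\Ib$ and~$\Jw$, and embedded it as an interval in the $\eps$-Cambrian lattice. He conjectured that it is an interval of the $(\eps, \Ib', \Jw')$-lattice whenever~$\Ib \subseteq \Ib'$ and~$\Jw \subseteq \Jw'$. We prove this conjecture with an explicit embedding. We then determine all interval containments among these lattices, for arbitrary signatures and vertex sets. Each lattice is encoded by a moon polyomino, and one lattice is isomorphic to an interval of another if and only if, up to transposition, its polyomino is obtained from the other by deleting rows and columns and passing to an order convex subset. This classifies the lattices up to isomorphism, gives the exact size of the smallest type~$A$ Cambrian lattice containing each of them as an interval, and identifies those which are Tamari intervals.
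\end{abstract}

\maketitle

The type~$A$ Cambrian lattices of N.~Reading~\cite{Reading} and the $\nu$-Tamari lattices of L.-F.~Pr\'eville-Ratelle and X.~Viennot~\cite{PRV} have a common generalization, constructed by V.~Pilaud~\cite{Pilaud} following the approach of C.~Ceballos, A.~Padrol and C.~Sarmiento~\cite{CPS}. A signature~$\eps \in \{\pm\}^n$ defines a convex polygon with black and white vertices, and the $(\eps, \Ib, \Jw)$-lattice is formed by certain non-crossing trees on a set~$\Ib$ of black vertices and a set~$\Jw$ of white vertices. The main combinatorial theorem of~\cite{Pilaud} embeds it as an interval in the $\eps$-Cambrian lattice, which is the case where all vertices are used. It is conjectured in~\cite[Conj.~18]{Pilaud} that the same holds for any two nested choices of vertices. The conjecture is proved there for three kinds of deletions, and the obstacle left open is the deletion of a vertex from a long run of vertices of the same color~\cite[Rem.~23]{Pilaud}.

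These lattices have since been placed in larger families. They are cross-Tamari lattices, and thus framing lattices, in the sense of M.~von Bell and C.~Ceballos~\cite{BC}. Their elements are maximal fillings of moon polyominoes, which form intervals in the chute move posets of M.~Rubey~\cite{Rubey}, now known to be lattices~\cite{ADMNT, BMM}. Further interval embeddings were found by C.~Ceballos and C.~Chenevi\`ere~\cite{CC}, who obtain the alt $\nu$-Tamari lattices as intervals by cutting a corner off a Ferrers diagram, and by J.~Berggren and K.~Serhiyenko~\cite{BS}, who realize a class of framing lattices as intervals in those of amply framed graphs. To our knowledge, the conjecture itself has remained open.

In this paper we prove the conjecture (Theorem~\ref{thm:deletion}) and answer the more general question behind it: when is the $(\eps, \Ib, \Jw)$-lattice isomorphic to an interval of the $(\eps', \Ib', \Jw')$-lattice? We attach to each lattice a moon polyomino, called its core. Two operations on cores produce intervals: deleting rows and columns, which is the content of the conjecture, and cutting off north-east and south-west corners, in the spirit of~\cite{CC}. We show that, together with transposition, they account for every containment (Theorem~\ref{thm:criterion}). One consequence is a sharp form of Pilaud's theorem: if the core has $a$ columns, $b$ rows and $\kappa$ notches, then the shortest signature whose Cambrian lattice contains the given lattice as an interval has length exactly~$a + b - \kappa$ (Theorem~\ref{thm:optimal}).

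\section{$(\eps, \Ib, \Jw)$-trees and moons}

We first translate the trees of~\cite{Pilaud} into sets of points in a grid, and give a direct test to compare two of them.

\subsection{Moons and their cores}

Let~$X$ and~$Y$ be finite chains, drawn eastwards and northwards respectively. We order the points~$p = (p_1, p_2)$ of~$X \times Y$ coordinatewise. For~$p \le q$, the \defn{side corners} of the rectangle~$[p,q]$ are~$(p_1, q_2)$ and~$(q_1, p_2)$. The \defn{lines} of a subset~$M \subseteq X \times Y$ are its rows~$M_y := \set{x}{(x,y) \in M}$ and its columns~$M^x := \set{y}{(x,y) \in M}$.

We call~$M$ a \defn{moon} if its lines are (possibly empty) intervals and any two rows are comparable for inclusion. Any two columns are then comparable too. Moons are considered up to isomorphisms of the two chains. A \defn{restriction} of~$M$ is a moon~$M \cap (X' \times Y')$ in~$X' \times Y'$, where~$X' \subseteq X$ and~$Y' \subseteq Y$. A non-empty moon is \defn{tight} if it has no empty line. It then has a \defn{center}, that is, a point~$(x_0, y_0)$ with~$M_{y_0} = X$ and~$M^{x_0} = Y$. We will use three elementary facts.
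\begin{enumerate}
\item[(M1)] A rectangle whose four corners are in~$M$ is contained in~$M$.
\item[(M2)] If~$M$ contains~$U \times V$ and~$U' \times V'$, then it contains~$U \times V'$ or~$U' \times V$.
\item[(M3)] A tight moon contains the rectangle spanned by a center and any of its points.
\end{enumerate}
The first holds because lines are intervals, the second because rows are comparable, and the third is a case of the first. For~$p, q \in M$, write
\[
p \to q \quad\text{if } p \le q \text{ and } [p,q] \subseteq M,
\qquad\qquad
p \prec q \quad\text{if } p \to q, \ p_1 < q_1 \text{ and } p_2 < q_2.
\]
By~(M1), these relations between points of a restriction are the same whether they are computed in the restriction or in~$M$. They are preserved by the \defn{transposition}~$M \mapsto M^\top$, which exchanges~$X$ and~$Y$, and reversed by the \defn{half-turn}, which reverses both chains.

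\begin{lemma}
\label{lem:corner}
Let~$R$ be one of the relations~$\to$ and~$\prec$, let~$p \to q$, and let~$c$ be a side corner of~$[p,q]$. If~$z \mathrel{R} c$, then~$z \mathrel{R} p$ or~$z \mathrel{R} q$. If~$c \mathrel{R} z$, then~$p \mathrel{R} z$ or~$q \mathrel{R} z$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat~$z \mathrel{R} c$ with~$c = (q_1, p_2)$. If~$z_1 < p_1$, then~$[z,p] \subseteq [z,c]$, so~$z \mathrel{R} p$. Otherwise~$[z,q] \subseteq [z,c] \cup [p,q]$, so~$z \mathrel{R} q$.
\end{proof}

The \defn{core}~$D$ of a tight moon~$M$ is the restriction obtained by deleting the two lines through a center, and then all empty lines. It is tight or empty. A \defn{cell} of~$M$ is a $2 \times 2$ block of adjacent points of~$M$. By~(M3), sending a cell to its corner farthest from the center is a bijection from the cells to~$D$, which respects relative positions. Hence~$D$ does not depend on the center, and we identify its points with the cells. If~$\SW(s)$ and~$\NE(s)$ denote the south-west and north-east corners of a cell~$s$, then
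\begin{equation}
\label{eq:cells}
s \to s' \text{ in } D \quad\iff\quad \SW(s) \prec \NE(s') \text{ in } M.
\end{equation}

\subsection{Trees of a moon versus $(\eps, \Ib, \Jw)$-trees}

Two points~$p,q$ of a moon \defn{cross} if~$p \prec q$ or~$q \prec p$. A \defn{tree} is an inclusion maximal set of pairwise non-crossing points. An \defn{increasing flip} transforms a tree into another one by replacing a point~$p$ with a point~$q$ such that~$p \prec q$.

Let us recall the setting of~\cite{Pilaud}. For~$\eps \in \{\pm\}^n$, take a convex polygon whose vertices are, from left to right, $0_\bullet, 1_\circ, 1_\bullet, \dots, n_\circ, n_\bullet, (n+1)_\circ$, with~$k_\circ$ and~$k_\bullet$ on the upper hull if~$\eps_k = +$ and on the lower hull if~$\eps_k = -$. Let~$\Ib$ and~$\Jw$ be non-empty sets of black and white vertices. The pair is \defn{admissible} if~$\min \Ib < \min \Jw$ and~$\max \Ib < \max \Jw$. Here and below, inequalities between vertices compare their integer labels. For an admissible pair, an \defn{$(\eps, \Ib, \Jw)$-tree} is a maximal non-crossing set of segments~$(i,j) \in \Ib \times \Jw$ with~$i < j$. The \defn{$(\eps, \Ib, \Jw)$-lattice}~$\Lat^\eps_{\Ib, \Jw}$ is the order on these trees generated by the exchanges of one segment for a segment of larger slope. When all vertices are used, it is the $\eps$-Cambrian lattice~$\Lat^\eps$ \cite[Lem.~16]{Pilaud}, and it is the Tamari lattice if moreover~$\eps = {-}^n$.

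Turn~$\Ib$ and~$\Jw$ into chains by listing them counterclockwise as follows:
\begin{itemize}
\item for~$\Ib$, the upper vertices by decreasing labels, then~$0_\bullet$, then the lower vertices by increasing labels;
\item for~$\Jw$, the lower vertices by increasing labels, then~$(n+1)_\circ$, then the upper vertices by decreasing labels.
\end{itemize}
Set~$\Moon^\eps_{\Ib, \Jw} := \set{(i,j) \in \Ib \times \Jw}{i < j}$. The passage from polygons to grids appears in~\cite{BC}. We spell it out in both directions, as we need its precise form in Section~\ref{sec:applications}.

\begin{proposition}
\label{prop:dictionary}
The set~$\Moon^\eps_{\Ib, \Jw}$ is a moon, which is tight exactly when~$(\Ib, \Jw)$ is admissible. In this case, its trees are the $(\eps, \Ib, \Jw)$-trees, and its increasing flips are the slope increasing exchanges. Every tight moon is of this form.
\end{proposition}

\begin{proof}
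The sets~$\set{i}{i < j}$ are nested intervals of the chain~$\Ib$, and the sets~$\set{j}{i < j}$ are intervals of the chain~$\Jw$. This gives the first sentence. Consider two segments~$(i,j)$ and~$(i',j')$ with four distinct endpoints, where~$i$ precedes~$i'$ in the chain~$\Ib$. They can cross only if their horizontal projections overlap, that is, if~$i < j'$ and~$i' < j$. In this case a vertical line separates~$\{i,i'\}$ from~$\{j,j'\}$, so the segments cross if and only if~$j$ precedes~$j'$ in the chain~$\Jw$. The counterclockwise order is then~$i, i', j, j'$, and~$(i',j')$ has the larger slope. By~(M1), these conditions say exactly that~$(i,j) \prec (i',j')$.

Now let~$M \subseteq X \times Y$ be a tight moon with center~$(x_0, y_0)$. Give the sign~$-$ to the columns~$x \ge x_0$ and to the rows~$y \le y_0$, and the sign~$+$ to the other lines. List the columns by decreasing size, breaking ties by increasing distance to~$x_0$. Each row is an initial segment of this list, and we insert it just after this segment, listing equal rows by decreasing distance to~$y_0$. Let the \defn{time}~$\tau(\ell)$ of a line~$\ell$ be its position in the resulting list. By construction and by~(M3):
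\begin{enumerate}
\item[(T1)] $(x,y) \in M$ if and only if~$\tau(x) < \tau(y)$;
\item[(T2)] $\tau$ increases along the negative columns and along the negative rows, and decreases along the positive columns and along the positive rows.
\end{enumerate}
Thus~$M = \Moon^\eps_{\tau(X), \tau(Y)}$, where~$\eps_{\tau(\ell)}$ is the sign of~$\ell$.
\end{proof}

\subsection{The lattice of a moon}

Let~$R$ be a relation on a finite set~$Z$. A pair~$(A,B)$ of subsets of~$Z$ is \defn{orthogonal} if there are no~$b \in B$ and~$a \in A$ with~$b \mathrel{R} a$. It is a \defn{maximal pair} if moreover neither set can be enlarged. The maximal pairs, ordered by~$A \subseteq A'$ or equivalently by~$B \supseteq B'$, form a lattice~$\Pairs(Z,R)$, in which meets intersect the first components and joins intersect the second ones.

A subset of a moon~$M$ is \defn{closed} if it contains the side corners of~$[p,q]$ whenever it contains two points~$p \to q$. By Lemma~\ref{lem:corner}, both components of any element of~$\Pairs(M, \prec)$ or~$\Pairs(M, \to)$ are closed.

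\begin{proposition}
\label{prop:lattice}
Let~$M \subseteq X \times Y$ be a tight moon. The map~$(A,B) \mapsto A \cap B$ is a bijection from~$\Pairs(M, \prec)$ to the trees of~$M$. The resulting lattice~$\Lat(M)$ on trees has the following properties.
\begin{enumerate}
\item We have~$\tree \le \tree'$ if and only if there are no~$p \in \tree$ and~$p' \in \tree'$ with~$p' \prec p$.
\item The cover relations are the increasing flips. If a flip replaces~$p \in \tree$ by~$q \succ p$, then~$\tree$ contains the side corners of~$[p,q]$.
\item Every tree has~$|X| + |Y| - 1$ points.
\end{enumerate}
\end{proposition}

\begin{proof}
Let~$(A,B)$ be a maximal pair and~$\tree := A \cap B$. Given~$p \in M \ssm B$, choose a point~$q$, maximal for~$\le$, such that~$p \prec q$ and~$q \in A$. Suppose that~$q \notin B$, so that~$q \prec r$ for some~$r \in A$. By~(M2) and up to transposition, $M$ contains~$[q_1, r_1] \times [p_2, q_2]$. Then~$p \prec (r_1, q_2)$, and~$(r_1, q_2) \in A$ since~$A$ is closed. This contradicts the choice of~$q$, so~$q \in \tree$. With the symmetric argument, we get
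\begin{equation}
\label{eq:AB}
A = \set{p \in M}{q \not\prec p \text{ for all } q \in \tree}
\qquad\text{and}\qquad
B = \set{p \in M}{p \not\prec q \text{ for all } q \in \tree}.
\end{equation}
Hence~$\tree$ is a tree and determines~$(A,B)$. Conversely, for any tree~$\tree$, the orthogonal pair~$(\tree, \tree)$ extends to a maximal pair, whose tree contains~$\tree$ and thus equals it. From now on, $(A,B)$ and~$(A',B')$ denote the pairs of~$\tree$ and~$\tree'$.

(1) By~\eqref{eq:AB}, the condition means that~$\tree \subseteq A'$. This follows from~$A \subseteq A'$, and it implies~$B' \subseteq B$ by~\eqref{eq:AB} again.

(2) Assume that~$\tree'$ covers~$\tree$. For~$q \in A' \ssm A$, the least maximal pair whose first component contains~$A \cup \{q\}$ is~$(A',B')$, so~$B' = \set{p \in B}{p \not\prec q}$. Therefore~$p \prec q$ for all~$p \in B \ssm B'$ and~$q \in A' \ssm A$. Note that~$\tree \ssm \tree' \subseteq B \ssm B'$ and~$\tree' \ssm \tree \subseteq A' \ssm A$, and fix~$q \in \tree' \ssm \tree$. Suppose that~$\tree \ssm \tree'$ has two points~$p$ and~$r$, with~$p_1 < r_1$ up to transposition. The side corner~$c := (r_1, q_2)$ of~$[r,q]$ is in~$A'$ since~$A'$ is closed, and is not in~$A$ since~$p \prec c$. This forces~$r \prec c$, which is absurd. So~$|\tree \ssm \tree'| = 1$, symmetrically~$|\tree' \ssm \tree| = 1$, and the cover is an increasing flip.

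Conversely, let an increasing flip from~$\tree$ to~$\tree'$ replace~$p$ by~$q$. Then~$\tree < \tree'$ by~(1). The set~$Z := A' \cap B$ is closed, contains every tree of the interval~$[\tree, \tree']$, and none of its points crosses a point of~$\tree \cap \tree'$. So a point of~$Z$ belongs to~$\tree$ unless it crosses~$p$, and to~$\tree'$ unless it crosses~$q$. In particular, $\tree$ contains the side corners of~$[p,q]$. A point~$z \in Z \ssm (\tree \cup \tree')$ would satisfy~$p \prec z \prec q$. The point~$(z_1, q_2) \in Z$ would then belong to~$\tree' \ssm \{q\} \subseteq \tree$ and cross~$p$, which is impossible. Thus~$Z = \tree \cup \tree'$, and the only trees contained in this set are~$\tree$ and~$\tree'$.

(3) By~(2), all trees have the same size. The top tree has~$A = M$, so it consists of the points which are not the south-west corner of a cell. The cells are in bijection with the points outside the two lines through a center, which leaves~$|X| + |Y| - 1$ points.
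\end{proof}

Propositions~\ref{prop:dictionary} and~\ref{prop:lattice} show that~$\Lat^\eps_{\Ib, \Jw} = \Lat(\Moon^\eps_{\Ib, \Jw})$, and recover in passing the known fact that this poset is a lattice.

\section{Deleting vertices}

This section proves~\cite[Conj.~18]{Pilaud}.

\begin{theorem}
\label{thm:deletion}
If~$M$ and~$N$ are tight moons and~$N$ is a restriction of~$M$, then~$\Lat(N)$ is isomorphic to an interval of~$\Lat(M)$. In particular, for any signature~$\eps$ and any admissible pairs with~$\Ib \subseteq \Ib'$ and~$\Jw \subseteq \Jw'$, the lattice~$\Lat^\eps_{\Ib, \Jw}$ is isomorphic to an interval of~$\Lat^\eps_{\Ib', \Jw'}$.
\end{theorem}

To insert a missing row, we slide a block of rows into its place, and put a single point in the row that this frees. Let~$M \subseteq X \times Y$ be a tight moon with center~$(x_0, y_0)$, where~$Y$ is an interval of integers. Let~$r < y_0$ be a row, and let~$N$ be the restriction of~$M$ to~$X \times (Y \ssm \{r\})$, which is tight. Put
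\[
m := \max M_r,
\qquad
s := \min M^m,
\qquad
c := (m,s),
\qquad
\sigma(x,y) := \begin{cases} (x, y+1) & \text{if } s \le y < r, \\ (x,y) & \text{if } y < s \text{ or } y > r. \end{cases}
\]

\begin{example}
In the following picture, $r$ is the middle row. On the right, the points of~$\sigma(N)$ are black, the point~$c$ is a star, and the other points of~$M$ are white.
\[
\setlength{\arraycolsep}{1pt}
N = \begin{array}{ccccc} \bs & \bs & \bs & \bs & \bs \\ \bs & \bs & \bs & \bs & \bs \\ & \bs & \bs & \bs & \\ & & \bs & \bs & \end{array}
\qquad\qquad\qquad
M = \begin{array}{ccccc} \bs & \bs & \bs & \bs & \bs \\ \bs & \bs & \bs & \bs & \bs \\ \square & \bs & \bs & \bs & \\ & \square & \bs & \bs & \\ & & \square & \star & \end{array}
\]
\end{example}

\begin{lemma}
\label{lem:slide}
The map~$\psi(\tree) := \sigma(\tree) \cup \{c\}$ is an isomorphism from~$\Lat(N)$ to an upper interval of~$\Lat(M)$.
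\end{lemma}

\begin{proof}
By~(M3), the rows below~$y_0$ grow northwards. The rows~$M_s \subseteq \dots \subseteq M_r$ all contain~$m$, so they all end at~$m$. Hence~$\sigma$ injects~$N$ into~$M$, avoids the row~$s$, and
\begin{equation}
\label{eq:final}
\text{each row of } S := \sigma(N) \cup \{c\} \text{ is a final segment of the corresponding row of } M.
\end{equation}

We claim that~$p \prec q$ in~$N$ if and only if~$\sigma(p) \prec \sigma(q)$ in~$M$. As~$\sigma$ respects relative positions, we can assume that~$p = (x,y)$ and~$q = (x',y')$ with~$x < x'$ and~$y < y'$. The direct implication follows from~(M1), since~$\sigma$ sends side corners to side corners. Assume that~$\sigma(p) \prec \sigma(q)$. Then~$x' \in M_y$ by~\eqref{eq:final}. If~$\sigma(q) = q$, then~$x \in M_{y'}$ by assumption. Otherwise~$y < y' < r$, and~$x \in M_y \subseteq M_{y'}$. In both cases~$p \prec q$, which proves the claim. Moreover, $c$ crosses no point of~$M$, being the last point of its row and the first point of its column.

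Therefore~$\psi$ is a bijection from the non-crossing subsets of~$N$ to the non-crossing subsets of~$S$ containing~$c$. By Proposition~\ref{prop:lattice}\,(3), it sends the trees of~$N$ onto the trees of~$M$ contained in~$S$. By Proposition~\ref{prop:lattice}\,(1), it is an order isomorphism onto its image.

Finally, consider an increasing flip replacing~$p$ by~$q$ in a tree of~$M$ contained in~$S$. This tree contains~$(p_1, q_2)$ by Proposition~\ref{prop:lattice}\,(2), so~$q \in S$ by~\eqref{eq:final}. The image of~$\psi$ is thus an upper set of~$\Lat(M)$. Since it has a minimum, it is an interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deletion}]
Add the missing lines to~$N$ one at a time, starting with those through a center of~$M$. All intermediate moons are tight, so we can assume that a single line is missing. Transposition does not change the lattices, so we can assume that this line is a row~$r$. Since~$N$ is tight, there is a row~$y_0 \ne r$ with~$M_{y_0} = X$. The half-turn replaces both lattices by their opposites, so we can assume that~$r < y_0$ and apply Lemma~\ref{lem:slide}.
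\end{proof}

\begin{remark}
In the polygon, let~$j \ne \max \Jw$ be the lower white vertex to be inserted. Let~$i$ be the last black vertex before~$j$ in the counterclockwise order on~$\Ib \cup \Jw$, and let~$j^1, \dots, j^k = j$ be the white vertices following~$i$. The map~$\psi$ moves the segments ending at~$j^h$ to~$j^{h+1}$ for all~$h < k$, and attaches~$j^1$ to~$i$ as a leaf. The case~$k = 1$ is~\cite[Lem.~20]{Pilaud}, and the idea of moving the segments of one vertex to a neighbor appears in~\cite[Lem.~21]{Pilaud}.
\end{remark}

The embedding extends to the tropical realizations. By~\cite[Prop.~25 and Thm.~35]{Pilaud}, the complex of non-crossing subsets of~$\Moon^\eps_{\Ib, \Jw}$ triangulates a polytope, and its poset of interior faces is opposite to the face poset of the \defn{$(\eps, \Ib, \Jw)$-associahedron}, the bounded complex of a tropical hyperplane arrangement.

\begin{corollary}
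For admissible pairs with~$\Ib \subseteq \Ib'$ and~$\Jw \subseteq \Jw'$, the $(\eps, \Ib, \Jw)$-associahedron is combinatorially isomorphic to a subcomplex of the $(\eps, \Ib', \Jw')$-associahedron.
\end{corollary}

\begin{proof}
As above, it suffices to consider the situation of Lemma~\ref{lem:slide}. The link of an interior face~$\forest$ is a sphere, and~$\sigma$ embeds it in the link of~$\psi(\forest)$, which is a ball or a sphere of the same dimension. This embedding must be onto. So~$\psi(\forest)$ is interior, and every face containing it is the image of a face containing~$\forest$.
\end{proof}

\begin{remark}
Deleting lines of a moon amounts to deleting edges of a framed graph, but Theorem~\ref{thm:deletion} does not extend to all framing lattices. By~\cite{GMPTY}, the $s$-weak orders for~$s = (1,1,1)$ and~$s = (1,2,1)$ come from two framed graphs, the first obtained from the second by deleting an edge. The Hasse diagram of the first lattice is a hexagon. That of the second consists of two pentagons sharing an edge, and has no cycle of length six.
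\end{remark}

\section{The interval criterion}

We now describe all pairs of tight moons for which the conclusion of Theorem~\ref{thm:deletion} holds. For~$D \subseteq E \subseteq X \times Y$, we say that~$D$ is \defn{convex} in~$E$ if~$p \le z \le q$ with~$p, q \in D$ and~$z \in E$ implies~$z \in D$. A tight moon~$D \subseteq X \times Y$ \defn{fits} in a moon~$D' \subseteq X' \times Y'$ if~$X$ and~$Y$ can be identified with subchains of~$X'$ and~$Y'$ so that~$D$ is a convex subset of the restriction~$D' \cap (X \times Y)$.

A moon with empty core has a single tree. We discard this case, and assume from now on that all cores are non-empty.

\begin{theorem}
\label{thm:criterion}
Let~$M$ and~$M'$ be tight moons with cores~$D$ and~$D'$. Then~$\Lat(M)$ is isomorphic to an interval of~$\Lat(M')$ if and only if~$D$ or~$D^\top$ fits in~$D'$.
\end{theorem}

\subsection{The support of an interval}

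For a subset~$Z$ of a moon, let~$\Pairs(Z) := \Pairs(Z, \to)$, where~$\to$ is the relation of the ambient moon. Our first lemma says that~$(D, \to)$ is the Galois graph of~$\Lat(M)$, in the language of~\cite{TW}. For related descriptions of $\nu$-Tamari and alt $\nu$-Tamari lattices, see~\cite{CFM, Muller}.

\begin{lemma}
\label{lem:core}
If~$M$ is a tight moon with core~$D$, then~$\Lat(M) \simeq \Pairs(D)$.
\end{lemma}

\begin{proof}
If~$b \prec a$ in~$M$, then~$b = \SW(s)$ and~$a = \NE(s')$ for some cells~$s$ and~$s'$. So in any~$(A,B) \in \Pairs(M, \prec)$, the set~$A$ contains all points outside the image of~$\NE$, and~$B$ contains all points outside the image of~$\SW$. By~\eqref{eq:cells}, the map~$(A,B) \mapsto (\NE^{-1}(A), \SW^{-1}(B))$ is then an isomorphism from~$\Pairs(M, \prec)$ to~$\Pairs(D)$.
\end{proof}

The next two lemmas are instances of the theory of extremal lattices of G.~Markowsky~\cite{Markowsky} and of the results of H.~Thomas and N.~Williams on trim lattices~\cite{TW}. We include direct proofs.

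\begin{lemma}
\label{lem:reconstruction}
Let~$Z$ and~$Z'$ be subsets of two moons. If~$\Pairs(Z) \simeq \Pairs(Z')$, then~$(Z, \to) \simeq (Z', \to)$.
\end{lemma}

\begin{proof}
For~$p \in Z$, let~$\ji_p$ be the least element~$(A,B)$ of~$\Pairs(Z)$ with~$p \in A$, and~$\mi_p$ the greatest one with~$p \in B$. Then~$\ji_q \not\le \mi_p$ if and only if~$p \to q$. If~$\ji_q \le \ji_p$ with~$q \ne p$, then~$\ji_p \not\le \mi_q$, so~$q \to p$, so~$p \not\to q$, and finally~$\ji_q \le \mi_p$. The join of all these~$\ji_q$ is thus below~$\mi_p$, and differs from~$\ji_p$. As every element is the join of the~$\ji_q$ below it, $p \mapsto \ji_p$ is a bijection onto the join irreducible elements. Dually, $p \mapsto \mi_p$ is a bijection onto the meet irreducible elements.

A lattice isomorphism therefore gives two bijections~$f, g : Z \to Z'$ such that~$p \to q$ if and only if~$g(p) \to f(q)$. Taking~$p = q$ shows that the permutation~$f g^{-1}$ of the finite poset~$(Z', \le)$ moves every element weakly up. Hence~$f = g$.
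\end{proof}

The \defn{support} of an interval~$[(A_0, B_0), (A_1, B_1)]$ of~$\Pairs(D)$ is the set~$A_1 \cap B_0$. It is closed, being the intersection of two closed sets.

\begin{lemma}
\label{lem:support}
For a moon~$D$, an interval of~$\Pairs(D)$ with support~$Z$ is isomorphic to~$\Pairs(Z)$.
\end{lemma}

\begin{proof}
We first check that~$A' \cap B \ne \varnothing$ whenever~$(A,B) < (A',B')$. Choose~$a \in A' \ssm A$ and~$b \in B$ with~$b \to a$. Among the lines of~$D$ meeting~$[b,a]$, take a smallest row and a smallest column, and let~$s$ be their common point. By~(M1), $s \to z$ implies~$b \to z$, and~$z \to s$ implies~$z \to a$. Hence~$s \in A' \cap B$. If~$(A',B')$ covers~$(A,B)$, then~$(A',B') = (A,B) \vee \ji_s$ since~$s \notin A$, so that~$B' = \set{z \in B}{z \not\to s}$.

Let~$(A,B)$ belong to the interval~$[(A_0, B_0), (A_1, B_1)]$. Apply the previous paragraph along a saturated chain from~$(A_0, B_0)$ to~$(A,B)$. All the points~$s$ obtained lie in~$A \cap Z$, which gives the first of the two dual identities
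\[
B = \set{z \in B_0}{z \not\to s \text{ for all } s \in A \cap Z},
\qquad
A = \set{z \in A_1}{s \not\to z \text{ for all } s \in B \cap Z}.
\]
They show that~$(A,B) \mapsto (A \cap Z, B \cap Z)$ is an order embedding of the interval into~$\Pairs(Z)$. For any~$(U,V) \in \Pairs(Z)$, the pair~$(A_0 \cup U, B_1 \cup V)$ is orthogonal. A maximal pair extending it belongs to the interval and is sent to~$(U,V)$. The embedding is thus onto.
\end{proof}

\subsection{Recovering rows and columns}

The key point for the necessity in Theorem~\ref{thm:criterion} is that, on a closed set, the relation~$\to$ remembers the grid.

\begin{lemma}
\label{lem:rigidity}
Let~$D \subseteq X \times Y$ be a tight moon, $Z$ a closed subset of a moon, and~$f : (D, \to) \to (Z, \to)$ an isomorphism. After possibly transposing~$D$, there are strictly increasing maps~$\xi$ and~$\eta$ such that~$f(x,y) = (\xi(x), \eta(y))$ for all~$(x,y) \in D$.
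\end{lemma}

\begin{proof}
Call two distinct points \defn{aligned} if they share a coordinate, and \defn{related} if they are joined by~$\to$ in one direction. Aligned points of a moon are related. Consider distinct points~$p \to q$ of a closed set, and the points~$z$ of this set with~$p \to z \to q$. If~$p$ and~$q$ are aligned, these points~$z$ lie on one line and are pairwise related. Otherwise they include the two side corners of~$[p,q]$, which are not related. So alignment in a closed set is determined by~$\to$, and both~$f$ and~$f^{-1}$ preserve it.

Let~$o = (x_0, y_0)$ be a center of~$D$. Pairwise aligned points lie on a single line, so~$f$ sends the row and the column of~$o$ into lines through~$f(o)$. When~$|X|, |Y| \ge 2$, these two lines are distinct, as their union contains non-aligned points. In all cases, after possibly transposing~$D$, the row of~$o$ is sent into a row and the column of~$o$ into a column. We can thus write~$f(x, y_0) = (\xi(x), \eta(y_0))$ and~$f(x_0, y) = (\xi(x_0), \eta(y))$. The maps~$\xi$ and~$\eta$ are strictly increasing since~$f$ is injective and preserves~$\to$. For~$(x,y) \in D$ with~$x \ne x_0$ and~$y \ne y_0$, the point~$f(x,y)$ is aligned with both~$f(x, y_0)$ and~$f(x_0, y)$, and differs from~$f(o)$. It is therefore~$(\xi(x), \eta(y))$.
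\end{proof}

\begin{lemma}
\label{lem:quadrants}
Let~$D \subseteq E \subseteq X \times Y$, where~$D$ is a tight moon with center~$o$. If every point of~$E \ssm D$ is comparable to~$o$, then~$D$ is convex in~$E$.
\end{lemma}

\begin{proof}
Suppose that~$p \le z \le q$ with~$p, q \in D$ and~$z \in E \ssm D$. Then~$z$ belongs to~$[p,o]$ or to~$[o,q]$, which contradicts~(M3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume that~$\Lat(M)$ is isomorphic to an interval of~$\Lat(M')$. By Lemmas~\ref{lem:core} and~\ref{lem:support}, we have~$\Pairs(D) \simeq \Pairs(Z)$ for a closed subset~$Z$ of~$D'$. By Lemmas~\ref{lem:reconstruction} and~\ref{lem:rigidity}, after possibly transposing~$D$, we can identify its chains~$X$ and~$Y$ with subchains of those of~$D'$ so that~$D = Z$. Let~$E := D' \cap (X \times Y)$, let~$o = (x_0, y_0)$ be a center of~$D$, and let~$z \in E$ be incomparable to~$o$. The points~$(z_1, y_0)$ and~$(x_0, z_2)$ of~$Z$ are comparable, and the side corners of their rectangle are~$o$ and~$z$. By~(M1) they are related in~$D'$, so~$z \in Z$ because~$Z$ is closed. By Lemma~\ref{lem:quadrants}, $D$ fits in~$D'$.

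Conversely, since~$\Pairs(D) \simeq \Pairs(D^\top)$, we can assume that~$D$ fits in~$D'$. Let~$E$ be the corresponding restriction of~$D'$. Putting back the two central lines of~$M'$ yields a tight restriction of~$M'$ with core~$E$. By Theorem~\ref{thm:deletion} and Lemma~\ref{lem:core}, $\Pairs(E)$ is isomorphic to an interval of~$\Lat(M')$. Let~$A_1$ be the lower set of~$(E, \le)$ generated by~$D$. By convexity, $A_0 := A_1 \ssm D$ is a lower set too. Thus~$(A_0, E \ssm A_0)$ and~$(A_1, E \ssm A_1)$ are maximal pairs, and they bound an interval of~$\Pairs(E)$ with support~$D$. By convexity again, the relation~$\to$ of~$E$ induces on~$D$ its own relation~$\to$. By Lemma~\ref{lem:support}, this interval is isomorphic to~$\Pairs(D) \simeq \Lat(M)$.
\end{proof}

\begin{corollary}
Two tight moons have isomorphic lattices if and only if their cores coincide up to transposition.
\end{corollary}

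\begin{proof}
If the lattices are isomorphic, each core fits in the other up to transposition. The cores then have the same size, so no point is removed. The converse is Lemma~\ref{lem:core}.
\end{proof}

\section{Intervals of Cambrian and Tamari lattices}
\label{sec:applications}

We finally apply Theorem~\ref{thm:criterion} when the larger lattice is~$\Lat^\eps$, with~$\eps \in \{\pm\}^n$. Its moon has center~$(0_\bullet, (n+1)_\circ)$, so its core~$\Core^\eps$ consists of the points~$(i_\bullet, j_\circ)$ with~$1 \le i < j \le n$. The tight restrictions of~$\Core^\eps$ are the tight moons~$\Moon^\eps_{I,J}$ with label sets~$I, J \subseteq \{1, \dots, n\}$.

\subsection{The shortest signature}

A \defn{notch} of a tight moon~$D \subseteq X \times Y$ is a point of~$(X \times Y) \ssm D$ whose west and north neighbors are both in~$D$, or whose east and south neighbors are both in~$D$.

\begin{theorem}
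\label{thm:optimal}
Let~$M$ be a tight moon whose core~$D$ has $a$ columns, $b$ rows and $\kappa$ notches. The least~$n$ such that~$\Lat(M)$ is isomorphic to an interval of~$\Lat^\eps$ for some~$\eps \in \{\pm\}^n$ is~$n = a + b - \kappa$.
\end{theorem}

\begin{proof}
The number~$a + b - \kappa$ is invariant under transposition. For the lower bound, we can thus assume by Theorem~\ref{thm:criterion} that~$D$ is convex in~$E = \Moon^\eps_{I,J}$, where~$I, J \subseteq \{1, \dots, n\}$ have sizes~$a$ and~$b$. Let~$k \in I \cap J$, and consider the point~$z := (k_\bullet, k_\circ) \notin E$. If~$\eps_k = -$, then in~$E$ the row~$k_\circ$ ends at the west neighbor of~$z$, and the column~$k_\bullet$ starts at its north neighbor. Since~$D$ is tight, it has a point~$p$ in this row and a point~$q$ in this column. Both neighbors lie in~$[p,q]$, hence in~$D$, so~$z$ is a notch of~$D$. If~$\eps_k = +$, the same argument applies to the east and south neighbors. Therefore~$|I \cap J| \le \kappa$ and~$n \ge |I \cup J| \ge a + b - \kappa$.

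For the upper bound, fix a center~$(x_0, y_0)$ of~$D$, and give its lines the signs and times~$\tau$ of the proof of Proposition~\ref{prop:dictionary}. Let~$(x,y)$ be a notch. It lies strictly south-east or strictly north-west of the center, so the column~$x$ and the row~$y$ have the same sign. Moreover, $\tau(y) < \tau(x)$ by~(T1). By~(T2), a column of this sign which is earlier than~$x$ lies between~$x_0$ (included) and~$x$ (excluded). It thus belongs to~$D_y$ and is earlier than~$y$. In the same way, a row of this sign which is later than~$y$ is later than~$x$. So~$y$ and~$x$ are consecutive in time among the lines of their sign. In particular, distinct notches have distinct rows and distinct columns.

Set~$\tau'(x) := \tau(y)$ for each notch~$(x,y)$, and~$\tau' := \tau$ on all other lines. The map~$\tau'$ is injective on rows and on columns, still satisfies~(T2), and takes~$n := a + b - \kappa$ values. Lines with the same value have the same sign. After renumbering these values from~$1$ to~$n$, their signs form a signature~$\eps$ such that~$E := \set{(x,y)}{\tau'(x) < \tau'(y)}$ is a restriction of~$\Core^\eps$ containing~$D$. A point~$(x,y')$ of~$E \ssm D$ satisfies~$\tau(y) < \tau(y') < \tau(x)$ for a notch~$(x,y)$. Hence~$x$ and~$y'$ have opposite signs, so~$(x,y')$ is comparable to the center. By Lemma~\ref{lem:quadrants}, $D$ fits in~$\Core^\eps$, and Theorem~\ref{thm:criterion} applies.
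\end{proof}

\begin{example}
For~$m \ge 2$, let~$D = \set{(x,y)}{x, y \ge 1 \text{ and } x + y \le m}$. Here~$\to$ is the coordinatewise order, so~$\Pairs(D)$ is the distributive lattice of Dyck paths of semilength~$m$. There is no notch. This lattice thus first occurs as a Cambrian interval for~$n = 2m-2$.
\end{example}

\subsection{Prescribed signatures}

The criterion takes a simple form for constant signatures, and when both lattices are Cambrian.

\begin{corollary}
\label{coro:Tamari}
Let~$M$ be a tight moon with core~$D \subseteq X \times Y$. Then~$\Lat(M)$ is isomorphic to an interval of some Tamari lattice if and only if~$D$ contains the north-west or the south-east corner of~$X \times Y$.
\end{corollary}

\begin{proof}
Transposition exchanges these two corners, so it suffices to show that~$D$ fits in some~$\Core^{-^n}$ if and only if it contains the north-west corner~$z$. A tight restriction of~$\Core^{-^n}$ to~$X \times Y$ contains~$z$. If~$D$ is convex in it, then~$z \in D$, since~$z$ lies between a point of the first column of~$D$ and a point of its top row.

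Conversely, assume that~$z \in D$, and let~$E$ be the set of points weakly north-west of a point of~$D$. It is a tight moon with center~$z$, for which all signs in the proof of Proposition~\ref{prop:dictionary} are negative. So~$E$ is a restriction of some~$\Core^{-^n}$. A point of~$E$ incomparable to a center~$o$ of~$D$ lies in the rectangle spanned by~$o$ and a point of~$D$ (take~$z$ if it is north-west of~$o$). It is thus in~$D$ by~(M3), and Lemma~\ref{lem:quadrants} applies.
\end{proof}

For instance, the lattice whose core is a cross of five points is a Cambrian interval for~$n = 4$ by Theorem~\ref{thm:optimal}, but is an interval of no Tamari lattice.

\begin{corollary}
Let~$\eps \in \{\pm\}^n$ and~$\eps' \in \{\pm\}^{n'}$ with~$n, n' \ge 2$. Then~$\Lat^\eps$ is isomorphic to an interval of~$\Lat^{\eps'}$ if and only if~$(\eps_2, \dots, \eps_{n-1})$ or~$(-\eps_{n-1}, \dots, -\eps_2)$ is a subsequence of~$(\eps'_2, \dots, \eps'_{n'-1})$.
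\end{corollary}

\begin{proof}
The moon~$\Core^\eps$ does not depend on~$\eps_1$ and~$\eps_n$, and it is transposed when~$\eps$ is reversed and negated. It thus suffices to show that~$\Core^\eps$ fits in~$\Core^{\eps'}$ if and only if the first subsequence condition holds. If it holds, $\Core^\eps$ is a restriction of~$\Core^{\eps'}$.

Conversely, let~$\Core^\eps$ fit in~$\Core^{\eps'}$, with its column~$k$ and its row~$k$ identified with the column~$i_k$ and the row~$j_k$. Then~$i_k < j_{k+1}$ for~$1 \le k < n$. For~$1 < k < n$, the notch~$(k_\bullet, k_\circ)$ lies between two points of~$\Core^\eps$, so convexity gives~$j_k \le i_k$. Hence~$1 < i_2 < \dots < i_{n-1} < n'$. This notch is east of the points of its row exactly when~$\eps_k = -$, and also exactly when~$\eps'_{i_k} = -$. So~$\eps_k = \eps'_{i_k}$.
\end{proof}

We end with a finiteness property. It implies that any class of $(\eps, \Ib, \Jw)$-lattices which is closed under interval containment, such as that of Corollary~\ref{coro:Tamari}, is defined within this family by finitely many forbidden intervals.

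\begin{corollary}
In any infinite sequence of $(\eps, \Ib, \Jw)$-lattices, with varying signatures and vertex sets, some term is isomorphic to an interval of a later one.
\end{corollary}

\begin{proof}
Encode a tight moon by the word recording the kind (row or column) and the sign of its lines, in the order of~$\tau$. By Higman's lemma~\cite{Higman}, in any infinite sequence of words on a finite alphabet, some word is a subsequence of a later one. By~(T1) and~(T2), the first moon is then a restriction of the second, and Theorem~\ref{thm:deletion} applies.
\end{proof}

\begin{thebibliography}{GMPTY23}

\bibitem[ADMNT25]{ADMNT}
Ilani Axelrod-Freed, Colin Defant, Hanna Mularczyk, Son Nguyen, and Katherine Tung.
\newblock Chute move posets are lattices.
\newblock Preprint, \texttt{arXiv:2507.13214}, 2025.

\bibitem[BC25]{BC}
Matias von Bell and Cesar Ceballos.
\newblock Framing lattices and flow polytopes.
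\newblock Preprint, \texttt{arXiv:2512.20575}, 2025.

\bibitem[BMM25]{BMM}
Sara~C. Billey, Connor McCausland, and Clare Minnerath.
\newblock A proof of Rubey's lattice conjecture.
\newblock Preprint, \texttt{arXiv:2507.18852}, 2025.

\bibitem[BS24]{BS}
Jonah Berggren and Khrystyna Serhiyenko.
\newblock Wilting theory of flow polytopes.
\newblock Preprint, 2024.

\bibitem[CC23]{CC}
Cesar Ceballos and Cl\'ement Chenevi\`ere.
\newblock On linear intervals in the alt $\nu$-Tamari lattices.
\newblock \texttt{arXiv:2305.02250}, 2023.

\bibitem[CFM19]{CFM}
Cesar Ceballos, Wenjie Fang, and Henri M\"uhle.
\newblock The steep-bounce zeta map in parabolic Cataland.
\newblock \texttt{arXiv:1903.08515}, 2019.

\bibitem[CPS19]{CPS}
Cesar Ceballos, Arnau Padrol, and Camilo Sarmiento.
\newblock Geometry of $\nu$-Tamari lattices in types $A$ and $B$.
\newblock {\em Trans. Amer. Math. Soc.}, 371(4):2575--2622, 2019.

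\bibitem[GMPTY23]{GMPTY}
Rafael~S. Gonz\'alez D'Le\'on, Alejandro~H. Morales, Eva Philippe, Daniel Tamayo Jim\'enez, and Martha Yip.
\newblock Realizing the $s$-permutahedron via flow polytopes.
\newblock \texttt{arXiv:2307.03474}, 2023.

\bibitem[Hig52]{Higman}
Graham Higman.
\newblock Ordering by divisibility in abstract algebras.
\newblock {\em Proc. London Math. Soc. (3)}, 2:326--336, 1952.

\bibitem[Mar92]{Markowsky}
George Markowsky.
\newblock Primes, irreducibles and extremal lattices.
\newblock {\em Order}, 9(3):265--290, 1992.

\bibitem[M\"ul26]{Muller}
Matthias M\"uller.
\newblock A combinatorial model for the canonical join complex of alt $\nu$-Tamari lattices.
\newblock Preprint, \texttt{arXiv:2605.13770}, 2026.

\bibitem[Pil20]{Pilaud}
Vincent Pilaud.
\newblock Cambrian triangulations and their tropical realizations.
\newblock {\em European J. Combin.}, 83:102997, 2020.
\newblock Statement numbers refer to the September 2018 version of \texttt{arXiv:1809.00719}.

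\bibitem[PRV17]{PRV}
Louis-Fran\c{c}ois Pr\'eville-Ratelle and Xavier Viennot.
\newblock An extension of Tamari lattices.
\newblock {\em Trans. Amer. Math. Soc.}, 369(7):5219--5239, 2017.

\bibitem[Rea06]{Reading}
Nathan Reading.
\newblock Cambrian lattices.
\newblock {\em Adv. Math.}, 205(2):313--353, 2006.

\bibitem[Rub12]{Rubey}
Martin Rubey.
\newblock Maximal $0$-$1$-fillings of moon polyominoes with restricted chain lengths and rc-graphs.
\newblock {\em Adv. in Appl. Math.}, 48(2):290--305, 2012.

\bibitem[TW19]{TW}
Hugh Thomas and Nathan Williams.
\newblock Rowmotion in slow motion.
\newblock {\em Proc. London Math. Soc. (3)}, 119(5):1149--1178, 2019.

\end{thebibliography}

\end{document}
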